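\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\perm}[1]{\mathtt{#1}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Eight-Point Patterns Force Quasirandomness\\ at Every Inversion Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a sequence of permutations \emph{$p$-quasirandom} if all of its pattern densities approach those of a typical permutation with inversion density $p$, that is, if it converges to the corresponding Mallows permuton. For $p=1/2$, it is known that finitely many patterns force this property. We prove this for every $p$: there is one explicit linear combination $\kappa$ of permutations of order eight such that a sequence with limiting inversion density $p$ is $p$-quasirandom if and only if the density of $\kappa$ tends to zero. Order five is not enough. The proof shows that a copula is associative if and only if $\perm{231}$ and $\perm{312}$ are equally frequent in each of its lower left quadrants. In contrast, if Spearman's $\rho$ is prescribed instead of the number of inversions, then no finite set of patterns forces the typical shape, for any value of $\rho$ other than $0$ and $\pm1$. In particular, entropy-maximizing permutons need not be finitely forcible.
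\end{abstract}

\section{Introduction}

The theorem of Chung, Graham and Wilson~\cite{CGW} recognizes random-like graphs at every density. A large graph of edge density $p$ has the subgraph counts of a typical graph of that density as soon as it has the right number of $4$-cycles. Equivalently, the number of edges inside a set of vertices essentially depends only on the size of the set. For permutations, the corresponding theory has been developed around one model, the uniformly random permutation, in which half of all pairs are inversions. We extend it to every inversion density.

Let $S_k$ be the set of permutations of order $k$, and write $|\sigma|$ for the order of $\sigma$. The \emph{density} $d(\sigma,\pi)$ is the proportion of $|\sigma|$-element sets of entries of $\pi$ that are in the same relative order as $\sigma$. It is extended linearly to formal linear combinations of patterns $\sigma$. The \emph{inversion density} of $\pi$ is $d(\perm{21},\pi)$. All sequences $(\pi_n)$ below satisfy $|\pi_n|\to\infty$. Their limits are described by \emph{permutons}, which are probability measures on $[0,1]^2$ with uniform marginals~\cite{Hoppen}. A permuton is \emph{finitely forcible} if finitely many pattern densities distinguish it from all other permutons.

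Cooper~\cite{Cooper} introduced quasirandom permutations, which are those converging to the uniform measure, and recorded Graham's question of whether this measure is finitely forcible. Kr\'al' and Pikhurko~\cite{KP} proved that $S_4$ forces it; results of this kind had appeared in statistics in the work of Hoeffding~\cite{Hoeffding} and Yanagimoto~\cite{Yan}. The number of patterns was reduced to eight in~\cite{BD,Chan} and to six by Crudele, Dukes and Noel~\cite{CDN}, and lower bounds appear in~\cite{Kur,KLN}. Glebov, Grzesik, Klimo\v{s}ov\'a and Kr\'al'~\cite{GGKK} proved finite forcibility for permutons assembled from finitely many uniform and monotone pieces. See~\cite{BFW} for a survey.

The counterpart of the binomial random graph is the model of Mallows~\cite{Mallows}, which weights $\pi\in S_n$ by $q$ to the power of its number of inversions. Starr~\cite{Starr} showed that, for $q=e^{-\theta/n}$, it converges to the \emph{Mallows permuton} $\mu_\theta$ with distribution function
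\begin{equation}\label{eq:frank}
F_\theta(x,y)=-\frac1\theta\log\left(1+\frac{(e^{-\theta x}-1)(e^{-\theta y}-1)}{e^{-\theta}-1}\right).
\end{equation}
We include the limiting cases: $\mu_0$ is uniform, and $\mu_{\infty}$ and $\mu_{-\infty}$ lie on the increasing and decreasing diagonals. Each $p\in[0,1]$ is the inversion density of exactly one $\mu_\theta$, and this permuton is the typical shape of a permutation with inversion density $p$~\cite{KKRW}. We call a sequence \emph{$p$-quasirandom} if it converges to this permuton. Thus, $1/2$-quasirandomness is the usual notion.

The standard way to force a permuton with distribution function $F$ is to force a polynomial identity in $x$, $y$ and $F(x,y)$, such as $F(x,y)=xy$. The function \eqref{eq:frank} is transcendental, so no such identity is available. We use a symmetry between patterns instead. For three points in the plane, let $\varepsilon(z_1,z_2,z_3)$ be $1$ if they form $\perm{231}$, $-1$ if they form $\perm{312}$, and $0$ otherwise. For $\pi\in S_8$, let $a_\pi$ be the average of
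\[
\varepsilon(z_1,z_2,z_3)\,\varepsilon(z_4,z_5,z_6)\,\one[z_7\text{ is to the right of }z_1,\dots,z_6]\,\one[z_8\text{ is above }z_1,\dots,z_6]
\]
over all labellings $z_1,\dots,z_8$ of the points $(i,\pi(i))$. Writing $\pi^r$ for $\pi$ read backwards, put
\[
\alpha:=\sum_{\pi\in S_8}a_\pi\,\pi\qquad\text{and}\qquad\kappa:=\sum_{\pi\in S_8}a_\pi\,(\pi+\pi^r).
\]
Our main result is that $\kappa$ works for all densities at once.

\begin{thm}\label{th:main}
Let $p\in[0,1]$. A sequence $(\pi_n)$ is $p$-quasirandom if and only if $d(\perm{21},\pi_n)\to p$ and $d(\kappa,\pi_n)\to0$. In particular, every Mallows permuton is forced by $S_8$.
\end{thm}

The edge distribution property has a counterpart too. We show in Theorem~\ref{th:analytic} that a permuton is a Mallows permuton if and only if the number of inversions in a rectangle depends only on the mass of the rectangle.

In statistics, the distribution function of a permuton is called a \emph{copula}, and \eqref{eq:frank} is Frank's copula. It belongs to the widely used class of Archimedean copulas. These, together with their ordinal sums, are exactly the \emph{associative} copulas, meaning those with $F(F(x,y),z)=F(x,F(y,z))$ for all $x,y,z$. Although this equation composes $F$ with itself, it can be read off from finitely many pattern densities. This is the main step towards Theorem~\ref{th:main}.

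\begin{thm}\label{th:assoc}
Every permuton $\mu$ satisfies $d(\alpha,\mu)\geq0$, with equality if and only if its copula is associative.
\end{thm}

Thus, $\alpha$ and $\kappa$ are to the associative copulas and to Frank's family what the Bergsma--Dassios statistic~\cite{BD} is to independence. Each is a rank $U$-statistic whose mean is zero under the hypothesis and positive under every alternative with continuous marginals. A consistent test of associativity based on the empirical copula, under mild smoothness assumptions, was given by B\"ucher, Dette and Volgushev~\cite{BDV}.

We do not know whether order eight is optimal in Theorem~\ref{th:main}, but at least six is needed.

\begin{thm}\label{th:five}
Theorem~\ref{th:main} becomes false if $\kappa$ is replaced by any linear combination of permutations of order at most five.
\end{thm}

One might expect the typical shape under any finite list of pattern constraints to be finitely forcible. For graphs, such shapes tend to be step functions (see the discussion in~\cite{KKRW}), and step functions are finitely forcible~\cite{LS}. For permutations, this expectation already fails for the other model proposed by Mallows~\cite{Mallows}, in which Spearman's $\rho$ takes the place of the inversion count. Mukherjee~\cite{Muk} proved that if $\pi\in S_n$ is weighted by $\exp(\theta n^{-2}\sum_i i\pi(i))$, then it converges to a permuton $\gamma_\theta$. This permuton is symmetric in both diagonals and has a density of the form $\exp(\theta xy+a(x)+a(y))$. It maximizes entropy among all permutons with the same value of $\rho$, which is a linear combination of densities of order three.

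\begin{thm}\label{th:spearman}
For every real $\theta\neq0$, the permuton $\gamma_\theta$ is not finitely forcible.
\end{thm}

Section~\ref{sec:prelim} collects background on permutons and copulas. We prove Theorem~\ref{th:assoc} in Section~\ref{sec:assoc}, Theorems~\ref{th:main} and~\ref{th:five} in Section~\ref{sec:main}, and Theorem~\ref{th:spearman} in Section~\ref{sec:spearman}. Section~\ref{sec:concl} lists some open problems. None of the proofs uses a computer.

\section{Permutation Limits and Copula Basics}\label{sec:prelim}

Call a finite measure on a rectangle \emph{diffuse} if every horizontal and vertical line is a null set. For a diffuse measure $\nu$ and $\sigma\in S_k$, the \emph{number of copies} of $\sigma$ in $\nu$ is
\[
N(\sigma,\nu):=\int\one[x_1<\dots<x_k\text{ and }y_1,\dots,y_k\text{ are ordered as }\sigma]\,\prod_{i=1}^k d\nu(x_i,y_i).
\]
For a permuton $\mu$, put $d(\sigma,\mu):=k!\,N(\sigma,\mu)$. This is the probability that $k$ independent points with law $\mu$ form $\sigma$. A sequence $(\pi_n)$ \emph{converges} to $\mu$ if $d(\sigma,\pi_n)\to d(\sigma,\mu)$ for all $\sigma$.

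\begin{thm}[Hoppen et al.~\cite{Hoppen}]\label{th:limits}
Every sequence $(\pi_n)$ has a subsequence converging to a permuton, and every permuton is the limit of a sequence. A permuton is determined by its pattern densities.
\end{thm}

Applying a non-decreasing map to each coordinate does not change $N(\sigma,\nu)$, provided that the image measure is diffuse. In particular, let $\nu$ be positive, with mass $m>0$, distribution function $u$ and marginal distribution functions $u_1,u_2$. The image of $\nu/m$ under $(u_1/m,u_2/m)$ is a permuton, which we call the \emph{standardization} of $\nu$. Its pattern densities are $k!\,N(\sigma,\nu)/m^k$, and its copula takes the value $u(x,y)/m$ at $(u_1(x)/m,u_2(y)/m)$.

Let $\mu$ be a permuton. We write $Q_{x,y}:=[0,x]\times[0,y]$ and $F(x,y):=\mu(Q_{x,y})$. The function $F$ is $1$-Lipschitz in each variable. A \emph{cut point} of $\mu$ is a number $e\in(0,1)$ with $F(e,e)=e$; equivalently, $\mu$ is supported on $[0,e]^2\cup[e,1]^2$.

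Given disjoint open intervals $U_i\subseteq[0,1]$ and a permuton for each of them, their \emph{ordinal sum} has a scaled copy of the $i$th permuton on $U_i^2$ and the rest of its mass on the diagonal. Taking the $U_i$ to be the components of $\{x:F(x,x)<x\}$ shows that every permuton is an ordinal sum of permutons without cut points.

Let $\varphi:[0,1]\to[0,\infty]$ be continuous, convex and strictly decreasing, with $\varphi(1)=0$. Then
\begin{equation}\label{eq:arch}
(x,y)\mapsto\varphi^{-1}\big(\min\{\varphi(x)+\varphi(y),\varphi(0)\}\big)
\end{equation}
is a copula, and such copulas are called \emph{Archimedean}. We apply the words Archimedean and associative to permutons as well as to their copulas. We need two classical results; see~\cite{AFS} for both.

\begin{thm}[Mostert--Shields, Ling~\cite{Ling}]\label{th:ling}
A permuton is associative if and only if it is an ordinal sum of Archimedean permutons. In particular, an associative permuton is invariant under $(x,y)\mapsto(y,x)$.
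\end{thm}

\begin{thm}[Frank~\cite{Frank}]\label{th:frank}
If a permuton and its image under $(x,y)\mapsto(1-x,1-y)$ are both associative, then it is an ordinal sum of Mallows permutons.
\end{thm}

Finally, we use the insertion measures of Kenyon, Kr\'al', Radin and Winkler~\cite{KKRW}, in a form that allows singular permutons. Let $Y_x$ have the conditional law under $\mu$ of the second coordinate, given that the first is $x$. Define
\[
g(x,y):=\mathbb P(Y_x\leq y)\qquad\text{and}\qquad P_x(s):=\mathbb E\max\{s-F(x,Y_x),0\}\quad(s\in\mathbb R).
\]
Then $F(x,y)=\int_0^xg(t,y)\,dt$. The function $P_x$ is convex and non-decreasing, zero for $s\leq0$, and positive for $s>x$. Its subdifferential $\partial P_x(s)$ is the closed interval from $\mathbb P(F(x,Y_x)<s)$ to $\mathbb P(F(x,Y_x)\leq s)$. Since $F(x,\cdot)$ is non-decreasing,
\begin{equation}\label{eq:incl}
g(x,y)\in\partial P_x(F(x,y)).
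\end{equation}

\begin{lem}\label{lem:unique}
If $u$ is a Lipschitz function on $[a,1]$ with $u(1)=y$ and $u'(x)\in\partial P_x(u(x))$ for almost every $x$, then $u(x)=F(x,y)$ on $[a,1]$.
\end{lem}

\begin{proof}
Put $v=F(\cdot,y)$. By \eqref{eq:incl} and convexity, $(u-v)(u'-v')\geq0$ almost everywhere. So $(u-v)^2$ is non-decreasing, and it vanishes at $1$.
\end{proof}

\section{Proof of Theorem~\ref{th:assoc}}\label{sec:assoc}

Sample $z_1,\dots,z_8$ independently from $\mu$, and condition on the first coordinate of $z_7$ and the second coordinate of $z_8$. This gives
\begin{equation}\label{eq:square}
d(\alpha,\mu)=36\int_0^1\!\!\int_0^1\Big(N(\perm{231},\mu|_{Q_{x,y}})-N(\perm{312},\mu|_{Q_{x,y}})\Big)^2dx\,dy.
\end{equation}
The integrand is continuous, so Theorem~\ref{th:assoc} follows from the next statement. Write $I(x,y):=N(\perm{21},\mu|_{Q_{x,y}})$.

\begin{thm}\label{th:quadrant}
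The following are equivalent for a permuton $\mu$.
\begin{enumerate}
\item[\rm(a)] Every quadrant $Q_{x,y}$ contains equally many copies of $\perm{231}$ and $\perm{312}$.
\item[\rm(b)] $I(x,y)$ depends only on $F(x,y)$.
\item[\rm(c)] $F$ is associative.
\end{enumerate}
\end{thm}

For smooth copulas, the relation between (b) and (c) is an integrated form of Oakes' characterization of Archimedean copulas by their cross-ratio~\cite{Oakes}; see also~\cite{MO}. For forcing, we need the link with (a), and we cannot assume any smoothness.

Throughout the proof, $h(s):=I(s,1)$. Since $F(s,1)=s$, condition (b) says that $I=h(F)$.

\begin{proof}[Proof that {\rm(a)} and {\rm(b)} are equivalent]
Consider the Stieltjes integrals
\[
V(x,y):=\int_0^xI(s,y)\,d_sF(s,y),\qquad W(x,y):=\int_0^yI(x,t)\,d_tF(x,t).
\]
The first counts the triples in $Q_{x,y}$ that leave an inversion when their rightmost point is deleted. These are the copies of $\perm{213}$, $\perm{312}$ and $\perm{321}$. The second counts those that leave an inversion when their top point is deleted, namely the copies of $\perm{213}$, $\perm{231}$ and $\perm{321}$. Hence (a) says that $V=W$. If (b) holds, then both functions equal $\int_0^{F(x,y)}h$, and (a) follows.

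Now assume $V=W$. Fix $(x,y)$ and put $m=F(x,y)$. We claim that $V(x,y)=V(m,1)$. For $0\leq j\leq n$, let $t_j=y+j(1-y)/n$, and let $s_j$ be the least number with $F(s_j,t_j)=m$. Then $x\geq s_0\geq\dots\geq s_n=m$ and $V(x,y)=V(s_0,t_0)$.

Put $w_j=(s_j,t_{j+1})$, so that $F(w_j)=m+\delta_j$ with $0\leq\delta_j\leq1/n$. Consider the vertical segment from $(s_j,t_j)$ to $w_j$ and the horizontal segment from $(s_{j+1},t_{j+1})$ to $w_j$. On each of them, $F$ increases by $\delta_j$, and $I$ stays in $[I(w_j)-\delta_j,I(w_j)]$, because deleting mass $\delta_j$ destroys at most $\delta_j$ inversions. Use $W$ on the first segment and $V$ on the second. We find that both $V(w_j)-V(s_j,t_j)$ and $V(w_j)-V(s_{j+1},t_{j+1})$ lie in $[I(w_j)\delta_j-\delta_j^2,I(w_j)\delta_j]$. Summing over $j$ gives $|V(x,y)-V(m,1)|\leq1/n$, which proves the claim.

Since $V(m,1)=\int_0^mh$, we obtain
\[
\int_0^x\big(I(s,y)-h(F(s,y))\big)\,d_sF(s,y)=0\qquad\text{for all }x,y.
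\]
The integrand is continuous, so it vanishes on the support of $d_sF(s,y)$. It also vanishes at $s=0$, and it is constant on every interval on which $F(\cdot,y)$ is constant. It therefore vanishes everywhere.
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(b)}]
Put $m=F(x,y)$. Let $\nu_1$ be the image of $\mu|_{Q_{x,y}}$ under $(s,t)\mapsto(F(s,y),t)$, and let $\nu_2$ be the image of $\mu|_{Q_{m,1}}$ under $(s,t)\mapsto(s,F(y,t))$. Both are measures on $Q_{m,y}$. The first marginal of $\nu_1$ is Lebesgue measure, so $\nu_1$ is diffuse.

Every point of $Q_{m,y}$ has the form $(F(s,y),F(y,t))$ with $s\leq x$ and $t\leq1$. At this point, the distribution functions of $\nu_1$ and $\nu_2$ are $F(s,F(y,t))$ and $F(F(s,y),t)$. So $\nu_1=\nu_2$, and hence $I(x,y)=I(m,1)$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} and {\rm(b)} imply {\rm(c)}]
No copy of $\perm{231}$ or $\perm{312}$ has points on both sides of a cut point. So, when $\mu$ is written as an ordinal sum of permutons without cut points, each summand satisfies (a), and hence (b). By Theorem~\ref{th:ling}, it suffices to assume that $\mu$ has no cut point and show that it is Archimedean.

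\emph{Step 1: a differential equation for $P_x$.} Counting inversions by their right point gives
\[
I(x,y)=\int_0^xP_t(F(t,y))\,dt.
\]
In particular, $h(x)=\int_0^x\ell$, where $\ell(t):=P_t(t)$. A change of variables gives
\[
h(F(x,y))=\int_0^x\ell(F(t,y))\,g(t,y)\,dt.
\]
By (b) and Fubini's theorem, almost every $x$ has the property that $P_x(F(x,y))=\ell(F(x,y))\,g(x,y)$ for almost every $y$. Call such an $x$ \emph{good}. The Lipschitz map $F(x,\cdot)$ is onto $[0,x]$ and sends null sets to null sets. So \eqref{eq:incl} shows that every good $x$ satisfies
\begin{equation}\label{eq:ode}
P_x(s)=\ell(s)P_x'(s)\qquad\text{for almost every }s\in[0,x].
\end{equation}

\emph{Step 2: the functions $P_x$ are proportional.} Let $x<t$ be good. Then $P_xP_t'=\ell P_x'P_t'=P_x'P_t$ almost everywhere on $[0,x]$. If $P_x(x)$ and $P_t(x)$ are positive, then $P_t/P_x$ is constant on the subinterval of $[0,x]$ where both functions are positive. By continuity, both vanish at its left endpoint. So $P_t$ is a multiple of $P_x$ on all of $[0,x]$.

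For almost every pair $x<t$, the function $P_t$ is also differentiable at $x$, and \eqref{eq:ode} gives $P_t(x)=P_x(x)P_t'(x)$. For these pairs,
\begin{equation}\label{eq:cocycle}
P_t(s)=P_t'(x)\,P_x(s)\qquad\text{for all }s\in[0,x].
\end{equation}
Indeed, if $P_t(x)>0$, this is the proportionality just proved. If $P_t(x)=0$, then $P_t'(x)=0$ and both sides vanish.

\emph{Step 3: positivity.} Almost every $x\in(0,1)$ satisfies \eqref{eq:cocycle} with almost every partner, whether larger or smaller. Fix such an $x$, let $e\leq x$ be the largest zero of $P_x$, and suppose that $e>0$. For almost every $t>x$, we have $P_t(e)=0$ by \eqref{eq:cocycle}. For almost every $t\in(e,x)$, we have $0=P_x(e)=P_x'(t)P_t(e)$ and $P_x'(t)>0$, so again $P_t(e)=0$. Thus $0\in\partial P_t(e)$ for almost every $t\in[e,1]$. Lemma~\ref{lem:unique}, applied to the constant function $e$, gives $F(e,e)=e$. This is a contradiction, so $P_x$ is positive on $(0,x]$.

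\emph{Step 4: the generator.} By Steps 2 and 3, there is a convex function $P$ on $[0,1)$, zero at $0$ and positive elsewhere, such that $P_x=c(x)P$ on $[0,x]$ for almost every $x$, where $c(x)>0$. Equation \eqref{eq:cocycle} then gives $c(x)=1/P'(x)$ almost everywhere. Define
\[
\varphi(s):=\int_s^1\frac{dr}{P'(r)}.
\]
This function is convex and strictly decreasing. Fix $y\in(0,1)$, and let $u(x)$ be the value at $(x,y)$ of the Archimedean copula \eqref{eq:arch}. Then $u$ is Lipschitz and $u(1)=y$. Where $u=0$, we have $u'=0\in\partial P_x(0)$ almost everywhere. Where $u>0$, it is strictly increasing, $u(x)<x$, and $\varphi(u(x))=\varphi(x)+\varphi(y)$. There, almost everywhere,
\[
u'(x)=\frac{P'(u(x))}{P'(x)}=P_x'(u(x)).
\]
By Lemma~\ref{lem:unique}, $u=F(\cdot,y)$. So $F$ is Archimedean.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:five}}\label{sec:main}

We first prove a version of Theorem~\ref{th:main} for permutons. All rectangles are axis-parallel.

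\begin{thm}\label{th:analytic}
Every permuton $\mu$ satisfies $d(\kappa,\mu)\geq0$, and the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\mu=\mu_\theta$ for some $\theta\in[-\infty,\infty]$.
\item[\rm(ii)] The number of inversions in a rectangle depends only on its mass.
\item[\rm(iii)] Every rectangle contains equally many copies of $\perm{231}$ and $\perm{312}$, and equally many copies of $\perm{132}$ and $\perm{213}$.
\item[\rm(iv)] $d(\kappa,\mu)=0$.
\end{enumerate}
\end{thm}

We use the following form of the self-similarity of the Mallows model.

\begin{lem}\label{lem:restrict}
Let $\nu$ be a positive diffuse measure of mass $m>0$ on a rectangle, and let $\theta\neq0$ be real. Suppose that, for some functions $X$ and $Y$, the mass of each subrectangle is the mixed increment of $-\theta^{-1}\log(1+X(x)Y(y))$ over it. Then the standardization of $\nu$ is $\mu_{\theta m}$.
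\end{lem}

\begin{proof}
Let $X_0,Y_0$ be the values of $X,Y$ at the lower left corner. The distribution function $u$ of $\nu$ satisfies
\[
e^{-\theta u}-1=\frac{(1+XY)(1+X_0Y_0)}{(1+XY_0)(1+X_0Y)}-1=\frac{X-X_0}{1+XY_0}\cdot\frac{Y-Y_0}{1+X_0Y}.
\]
This is a function of $x$ times a function of $y$. Evaluating it on the top and right sides shows that it equals $(e^{-\theta u_1(x)}-1)(e^{-\theta u_2(y)}-1)/(e^{-\theta m}-1)$. In other words, $u/m=F_{\theta m}(u_1/m,u_2/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:analytic}]
Let $\mu^r$ be the reflection of $\mu$ in the line $x=1/2$. Then $d(\kappa,\mu)=d(\alpha,\mu)+d(\alpha,\mu^r)\geq0$. This reflection turns $\perm{231}$ and $\perm{312}$ into $\perm{132}$ and $\perm{213}$.

The implication from (i) to (ii) is clear for $\theta\in\{0,\pm\infty\}$, and it follows from Lemma~\ref{lem:restrict} otherwise.

Suppose that (ii) holds. A rectangle of mass $m$ contains $m^2/2$ pairs, so (ii) also holds for $\mu^r$. The standardization of the restriction of $\mu$ or $\mu^r$ to any rectangle of positive mass therefore satisfies condition (b) of Theorem~\ref{th:quadrant}. Condition (a) with $x=y=1$ now gives (iii). In turn, (iii) implies (iv) by \eqref{eq:square}.

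Suppose that (iv) holds. By Theorem~\ref{th:assoc}, both $\mu$ and $\mu^r$ are associative. By Theorem~\ref{th:ling}, $\mu$ is symmetric in both diagonals, so $\mu$ and $\mu^r$ are invariant under a half turn. Theorem~\ref{th:frank} shows that each is an ordinal sum of Mallows permutons.

They cannot both have cut points. Indeed, let $e$ be a cut point of $\mu$ and $e'$ one of $\mu^r$. The mass of $\mu$ near the left side of the square lies above height $e'$ and below height $e$, so $e'<e$. The mass near the right side gives $e<e'$, a contradiction. Hence one of $\mu,\mu^r$ is a Mallows permuton. Finally, $y-F_\theta(1-x,y)=F_{-\theta}(x,y)$, so $\mu_\theta^r=\mu_{-\theta}$ and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity is immediate from Theorem~\ref{th:analytic}. Conversely, suppose that $d(\perm{21},\pi_n)\to p$ and $d(\kappa,\pi_n)\to0$. By Theorem~\ref{th:analytic}, every subsequential limit is a Mallows permuton with inversion density $p$. There is only one such permuton, so $(\pi_n)$ converges to it by Theorem~\ref{th:limits}. The last assertion holds because the densities of order eight determine the inversion density.
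\end{proof}

The lower bound comes from a line in the space of measures that meets the Mallows family three times.

\begin{proof}[Proof of Theorem~\ref{th:five}]
Suppose that a combination $\beta$ of permutations of order at most five could replace $\kappa$. By Theorem~\ref{th:limits}, $d(\beta,\cdot)$ vanishes exactly on the Mallows permutons.

First, $d(\beta,\cdot)$ does not change sign; here we use the interpolation argument of~\cite{Chan,CDN}. If $d(\beta,\nu_0)<0<d(\beta,\nu_1)$, then, by continuity, $d(\beta,\cdot)$ vanishes on the ordinal sum of $\nu_0$ on $(0,e)$ and $\nu_1$ on $(e,1)$ for some $e\in(0,1)$. The only Mallows permuton with a cut point is $\mu_\infty$. So $\nu_0=\mu_\infty$, which is impossible. We may therefore assume that $d(\beta,\cdot)\geq0$.

On the square $[1/4,1/2]^2$, consider the positive functions
\[
f_1=\frac1{(1+xy)^2},\qquad f_2=\frac{4xy}{(1-x^2y^2)^2},\qquad f_3=f_1+f_2=\frac1{(1-xy)^2}.
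\]
They are the mixed derivatives of $\log(1+xy)$, $-\log(1-x^2y^2)$ and $-\log(1-xy)$. By Lemma~\ref{lem:restrict}, all three standardize to Mallows permutons.

The probability densities in the span of $f_1$ and $f_2$ form a segment, which contains the normalizations of $f_1,f_2,f_3$ in its interior. Along this segment, the density of $\beta$ is a non-negative polynomial of degree at most five with three interior zeros. It therefore vanishes identically.

Now let $c=\min f_3/f_1$. The function $f_3-cf_1$ is positive except at the lower left corner, where it is zero. Its standardization is a zero of $d(\beta,\cdot)$, and has a continuous density that vanishes at $(0,0)$. No Mallows permuton has such a density, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:spearman}}\label{sec:spearman}

Theorem~\ref{th:main} rests on special identities between pattern counts in rectangles. We show that $\gamma_\theta$ satisfies no special identity of this kind, and deduce that it can be deformed while any finite set of densities stays fixed.

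A reflection changes the sign of $\theta$, so we may assume that $\theta>0$. Write $\gamma=\gamma_\theta$, and translate the square to $J^2$, where $J=[-1/2,1/2]$. The density of $\gamma$ becomes
\[
f(x,y)=A(x)A(y)e^{\theta xy},
\]
with $A$ positive, even and integrable. Since the marginals are uniform, we may take $A=1/Z$ on $J$, where
\[
Z(z):=\int_JA(y)e^{\theta zy}\,dy.
\]
The function $Z$ is entire, even, and positive on $\mathbb R$. So $A$ extends holomorphically to $\Omega:=\{z\in\mathbb C:Z(z)\neq0\}$.

\subsection{Poles and iterated integrals}

Let $\Sigma:=\{z:|\Re z|\leq1/2\}$. For $l\in\mathbb Z$, let $D_l$ be the open disc of radius $1/\theta$ centred at $2\pi il/\theta$.

\begin{lem}\label{lem:zeros}
All zeros of $Z$ lie in the interior of $\Sigma$. For large $|l|$, the disc $D_l$ contains exactly one zero $z_l$, which is simple, and there are only finitely many other zeros. For large $|z|$ outside the discs,
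\[
|A(z)|=O\big(|z|\,e^{-\theta|\Re z|/2}\big).
\]
\end{lem}

\begin{proof}
On $J$, we have $|A'/A|=|Z'/Z|<\theta/2$. Let $z=a+ib$ with $a\geq1/2$ and $b\neq0$. Then $w(y):=A(y)e^{\theta ay}$ has positive derivative on $J$, and
\[
i\theta bZ(z)=w(\tfrac12)e^{i\theta b/2}-w(-\tfrac12)e^{-i\theta b/2}-\int_Jw'(y)e^{i\theta by}\,dy.
\]
The integral has modulus less than $w(\frac12)-w(-\frac12)$, so $Z(z)\neq0$. As $Z$ is even, the first assertion follows.

Integrating by parts twice gives
\[
\theta zZ(z)=2A(\tfrac12)\sinh(\theta z/2)+O\big(e^{\theta|\Re z|/2}/|z|\big).
\]
Outside the discs, $|\sinh(\theta z/2)|\geq c\,e^{\theta|\Re z|/2}$ for some $c>0$. This gives the bound on $A$, and Rouch\'e's theorem gives the zeros $z_l$.
\end{proof}

Fix $k\geq1$. For $a\in J$ and $t\geq0$, an \emph{iterated integral of height $t$} based at $a$ is a finite sum of functions of $z$ of the form
\begin{equation}\label{eq:iter}
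\int_{a<\zeta_1<\dots<\zeta_d<z}\left(\int\prod_{j=1}^dA(\zeta_j)e^{\theta\zeta_jw_j}\,dm(w)\right)d\zeta_1\cdots d\zeta_d,\qquad0\leq d\leq k,
\end{equation}
where $m$ is a finite complex measure on $\{w\in\Sigma:|\Im w|\leq t\}^d$.

We recall two standard properties of such integrals (see~\cite{Chen}). First, the integrand is holomorphic on $\Omega^d$. So \eqref{eq:iter} continues analytically along every path in $\Omega$ starting at $a$, by letting $\zeta_1,\dots,\zeta_d$ run in order along the path.

Second, let $\omega$ be a loop at $a$, and let $\Delta_\omega u$ be the continuation of $u$ around $\omega$, minus $u$. Split the domain of integration according to how many of the $\zeta_j$ lie on $\omega$. The part in which none do is $u$ itself. So $\Delta_\omega u$ is again an iterated integral of height $t$, with fewer variables in each term. Consequently, any $k+1$ such operators annihilate $u$.

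By Lemma~\ref{lem:zeros}, every loop in $\Omega$ at $a$ is homotopic to one in $\Sigma\cap\Omega$. Given a family of iterated integrals based at $a$, not all zero, we may thus apply operators $\Delta_\omega$ with $\omega$ in $\Sigma\cap\Omega$ for as long as the family stays non-zero. The result is a non-zero family of functions that are single-valued on $\Omega$. We call it a \emph{reduction} of the original family.

\begin{lem}\label{lem:single}
There are a polynomial $q$, vanishing only at multiple zeros of $Z$, and an integer $D$ with the following property. If an iterated integral $u$ of height $t$ is single-valued on $\Omega$, then $qu$ is entire and
\[
|q(z)u(z)|=O\big((1+|z|)^De^{k\theta t|\Im z|}\big).
\]
\end{lem}

\begin{proof}
Approach a zero $z_*$ of $Z$ radially from a small circle around it. If $z_*$ is simple, then $\int|A|\,|d\zeta|=O(\log(1/|z-z_*|))$ along the path. So $u$ grows at most like a power of this logarithm, and the singularity is removable. If $z_*$ has multiplicity $n\geq2$, then $u=O(|z-z_*|^{-nk})$. Let $q$ be the product of $(z-z_*)^{nk}$ over the finitely many multiple zeros. Then $qu$ is entire.

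Any large $z$ outside the discs can be reached from $a$ by a path of length $O(|z|)$ which avoids the discs with large index, keeps a fixed distance from the remaining zeros, and satisfies $|\Im\zeta|\leq|\Im z|+O(1)$. On this path, Lemma~\ref{lem:zeros} gives $|A(\zeta)e^{\theta\zeta w}|=O(|z|e^{\theta t|\Im z|})$ for $w\in\Sigma$ with $|\Im w|\leq t$. This proves the bound outside the discs, with $D=2k+\deg q$. The maximum principle extends it to the discs.
\end{proof}

\subsection{Identities between rooted counts}

Let $\mathcal L$ be the space of complex measures on $J^2$ with bounded density. The definition of $N(\sigma,\nu)$ applies to $\nu\in\mathcal L$. Consider vertical lines at $\xi_1<\dots<\xi_m$ and horizontal lines at $\eta_1<\dots<\eta_n$. A \emph{grid expression} $\psi$ of degree at most $k$ assigns to each $\nu\in\mathcal L$ the continuous function
\[
\psi_\nu(\xi,\eta)=\sum_{d=0}^k\int c_d\,\prod_{j=1}^dd\nu(x_j,y_j).
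\]
Here, $c_d$ is complex-valued and depends only on the relative order of $x_1,\dots,x_d,\xi_1,\dots,\xi_m$ and the relative order of $y_1,\dots,y_d,\eta_1,\dots,\eta_n$. For example, the difference that is squared in \eqref{eq:square} is a grid expression of degree three.

\begin{lem}\label{lem:key}
Let $U\subseteq J$ be an open interval, and divide $J$ into finitely many intervals. Suppose that, for each such interval $V$, the function $\psi(x,y)$ on $U\times V$ is a grid expression evaluated at $\gamma$, in which all lines are fixed except one vertical line $x$ and one horizontal line $y$. If
\begin{equation}\label{eq:orth}
\int_J\psi(x,y)f(x,y)\,dy=0\qquad\text{for all }x\in U,
\end{equation}
then $\psi=0$.
\end{lem}

\begin{proof}
Let $k$ bound the degrees, and let $a$ be the left endpoint of $U$. By induction on $d$, almost everywhere,
\[
\one[x<x_1<\dots<x_d]=\sum_{j=0}^d(-1)^j\,\one[x>x_1>\dots>x_j]\,\one[x_{j+1}<\dots<x_d].
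\]
Apply this to the variables that lie in $U$ to the right of $x$, and then sum over the possible orders of the variables confined to $(a,x)$. Do the same in $V$. This writes $\psi$ on $U\times V$ as a finite linear combination of integrals of products $\prod_jf(x_j,y_j)$ with the following form. Some of the $x_j$ run, in a prescribed order, from $a$ to $x$, and the others range over a fixed subset of a power of $J$. Independently, the $y_j$ do the same, from the left endpoint of $V$ to $y$.

In particular, for each real $y$, the function $\psi(\cdot,y)$ is an iterated integral of height $0$. Suppose that $\psi\neq0$, and let $\chi(\cdot,y)$ be a reduction of this family. Identity \eqref{eq:orth} persists under analytic continuation in $x$, and $f$ is single-valued. So $\chi$ also satisfies \eqref{eq:orth}. By Lemma~\ref{lem:single} and Liouville's theorem,
\[
q(x)\chi(x,y)=\sum_{n=0}^Dx^nu_n(y),
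\]
where the $u_n$ do not all vanish on some interval $V$ of the partition.

By Lagrange interpolation, each $u_n$ is a linear combination of the functions $\chi(x,\cdot)$ at finitely many real points $x\in U$. In these functions, the variables $x_j$ are integrated over real intervals and fixed loops in $\Sigma\cap\Omega$, while the domain of the $y_j$ is unchanged. So, on $V$, each $u_n$ is an iterated integral in $y$ of some finite height $t$.

Identity \eqref{eq:orth} for $\chi$ reads
\[
\sum_nx^n\int_JA(y)u_n(y)e^{\theta xy}\,dy=0.
\]
The left side is the Laplace transform of the compactly supported distribution $\sum_n(-\theta)^{-n}(Au_n\one_J)^{(n)}$, so this distribution is zero. On the interior of $V$, we obtain
\begin{equation}\label{eq:diff}
\sum_n(-\theta)^{-n}(Au_n)^{(n)}=0.
\end{equation}

Let $(v_n)$ be a reduction of the family $(u_n|_V)$. As $A$ is single-valued, $(v_n)$ also satisfies \eqref{eq:diff}. Let $M$ be the largest index with $v_M\neq0$. By Lemma~\ref{lem:single}, every $v_n$ is holomorphic at the simple poles $z_l$ of $A$. If $v_M(z_l)\neq0$, then the $M$th term of \eqref{eq:diff} has a pole of order $M+1$ at $z_l$, and the other terms have poles of order at most $M$. Therefore $v_M(z_l)=0$ for all large $l$.

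By Lemma~\ref{lem:single}, the non-zero function $e^{ik\theta tz}(z+i)^{-D}q(z)v_M(z)$ is bounded and holomorphic in the upper half-plane. Its zeros must satisfy the Blaschke condition $\sum\Im z/(1+|z|^2)<\infty$. But this sum diverges over the points $z_l=2\pi il/\theta+O(1)$, a contradiction.
\end{proof}

It follows that every grid identity of $\gamma$ is a consequence of finitely many of its pattern counts.

\begin{prop}\label{prop:inherit}
Let $\psi$ be a grid expression of degree at most $k$ such that $\psi_\gamma=0$ for all positions of the lines. If $\nu\in\mathcal L$ satisfies $N(\sigma,\nu)=N(\sigma,\gamma)$ whenever $|\sigma|\leq k$, then $\psi_\nu=0$ for all positions of the lines.
\end{prop}

\begin{proof}
We use induction on $k$, for all numbers of lines at once. The case $k=0$ is trivial.

Move one vertical line $\xi_i$ from $a$ to $b>a$, without crossing another line. The value of $c_d$ changes only when the line passes one of the $d$ points. Summing these changes gives, for every $\nu\in\mathcal L$,
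\begin{equation}\label{eq:move}
\psi_\nu|_{\xi_i=b}-\psi_\nu|_{\xi_i=a}=\int_{[a,b]\times J}\psi'_\nu(x,y)\,d\nu(x,y).
\end{equation}
Here, $\psi'_\nu(x,y)$ is the change caused by passing a point at $(x,y)$, integrated over the other points. For each position of $y$ among the horizontal lines, $\psi'$ is a grid expression of degree at most $k-1$, with $\xi_i=x$ and an additional horizontal line $y$.

For $\gamma$, the left side of \eqref{eq:move} is always zero. So $\psi'_\gamma$ satisfies \eqref{eq:orth}, and Lemma~\ref{lem:key} gives $\psi'_\gamma=0$. By induction, $\psi'_\nu=0$. Hence $\psi_\nu$ does not depend on $\xi_i$. As $f$ is symmetric, the same argument applies to the horizontal lines, and so $\psi_\nu$ is constant.

As all lines tend to $-1/2$, the value of $\psi_\nu$ tends to a constant plus a fixed linear combination of the $N(\sigma,\nu)$ with $|\sigma|\leq k$. This limit is the same as for $\gamma$, namely zero.
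\end{proof}

\subsection{Deforming the permuton}

The use of gradients to rule out forcing goes back to Lov\'asz and Szegedy~\cite{LSz} for graphons, and was applied to the uniform permuton in~\cite{Chan,Kur}. To find a point of maximal rank, we borrow a device from control theory: follow a generic object by its inverse.

\begin{proof}[Proof of Theorem~\ref{th:spearman}]
Fix $k\geq1$. Let $\mathcal B$ be the complex algebra spanned by the permutations of order at most $k$, including the empty permutation $\emptyset$. The product of two permutations is their direct sum if this has order at most $k$, and is zero otherwise. The identity element is $\emptyset$. Define a polynomial map $T:\mathcal L\to\mathcal B$ by
\[
T(\nu):=\emptyset+\sum_{1\leq|\sigma|\leq k}N(\sigma,\nu)\,\sigma.
\]
Let $r(\nu)$ be the rank of the derivative of $T$ at $\nu$, and let $r$ be the maximum of $r(\nu)$ over $\mathcal L$. We claim that $r(\gamma)=r$.

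Let $\nu\oplus\nu'$ consist of copies of $\nu$ and $\nu'$, with their masses unchanged, shrunk into the lower left and upper right quarters of $J^2$. Then $T(\nu\oplus\nu')=T(\nu)T(\nu')$. Since $T(\nu')$ is invertible in $\mathcal B$, perturbing the first summand shows that $r(\nu\oplus\nu')\geq r(\nu)$.

Choose $\nu_0$ with $r(\nu_0)=r$, and put $\nu_j:=\nu_{j-1}\oplus e^{\pi i/j}\nu_{j-1}$ for $1\leq j\leq k$. Multiplying a measure by $e^{\pi i/j}$ negates its counts of order $j$. By induction, $T(\nu_j)$ therefore has no terms of orders $1,\dots,j$. So $\nu:=\nu_k\oplus\gamma$ satisfies $T(\nu)=T(\gamma)$ and $r(\nu)=r$.

Consider any linear combination of the coordinates of $T$. Its derivative at a measure $\lambda$, in the direction $\lambda'$, is $\int\psi_\lambda(x,y)\,d\lambda'(x,y)$, where $\psi$ is a grid expression of degree at most $k-1$ with one line in each direction. If this derivative vanishes at $\gamma$, then $\psi_\gamma=0$. By Proposition~\ref{prop:inherit}, the derivative then vanishes at $\nu$ as well. Hence $r(\gamma)\geq r(\nu)$, which proves the claim.

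At a real measure, the rank is the same whether we use real or complex perturbations. Choose a finite-dimensional space $E$ of real measures in $\mathcal L$ on which the derivative of $T$ at $\gamma$ has rank $r$. Enlarge $E$ so that it contains an $(r+1)$-dimensional space of measures with zero marginals. Then the kernel of the derivative contains a non-zero $\lambda\in E$ with zero marginals.

As $r$ is the maximal rank, the restriction of $T$ to $\gamma+E$ has constant rank near $\gamma$. By the constant rank theorem, there is a curve $\gamma+s\lambda+O(s^2)$ in $\gamma+E$ on which $T$ is constant. For small $s$, these are positive measures of mass one, and their marginal distribution functions differ from the uniform one by $O(s^2)$. Copulas are Lipschitz, so the distribution functions of their standardizations are, after translation, $F_\gamma+sF_\lambda+O(s^2)$. Here $F_\gamma$ and $F_\lambda\neq0$ are the distribution functions of $\gamma$ and $\lambda$.

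For small $s\neq0$, we thus obtain a permuton other than $\gamma$ with the same densities of all patterns of order at most $k$. Since $k$ was arbitrary, $\gamma$ is not finitely forcible.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Theorems~\ref{th:main} and~\ref{th:five} leave three possibilities for the least order of a linear combination that recognizes the whole Mallows family. Fewer points might suffice for a single member of the family, as they do when $\theta=0$.

\begin{prob}
Can $\kappa$ be replaced by a linear combination of permutations of order six or seven? For a fixed real $\theta\neq0$, what is the least $k$ such that $S_k$ forces $\mu_\theta$?
\end{prob}

We have made no attempt to limit the number of terms of $\kappa$. In view of~\cite{CDN}, one can also ask how few patterns force $p$-quasirandomness when $p\neq1/2$.

Theorems~\ref{th:main} and~\ref{th:spearman} show that the two classical rank correlations behave in opposite ways.

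\begin{prob}
For which finite lists of pattern constraints is the entropy-maximizing permuton finitely forcible?
\end{prob}

After Lemma~\ref{lem:key}, the proof of Theorem~\ref{th:spearman} uses only that $f$ is continuous, positive and symmetric. The lemma itself relies on the poles of $A$, and so it does not apply to the following natural case.

\begin{prob}
Is any Gaussian copula with correlation other than $0$ or $\pm1$ finitely forcible?
\end{prob}

\end{document}
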